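\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\RG}{R\Gamma}
\newcommand{\gq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Kodaira--Akizuki--Nakano vanishing for Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kodaira--Akizuki--Nakano vanishing theorem for smooth
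Artin stacks with projective good moduli space, in characteristic
$0$ and, for stacks which lift modulo $p^2$, in total degree less
than $p$. The range of vanishing is read off from the fibers of
the moduli map, and the resulting bound on the total degree is
optimal for every stack. We also treat wild proper stacks and
stacks of semistable bundles on curves in characteristic $p$, and
deduce a theorem of Kawamata--Viehweg type.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, let $\X/k$ be a smooth
connected algebraic stack with a projective moduli space
$\pi:\X\to X$, and let $L$ be an invertible sheaf with a positive
power which is the pullback of an ample sheaf. When $\X$ is a tame
Deligne--Mumford stack and $\pi$ is flat, Matsuki and Olsson
(\cite{MO}, 2.1) showed that $H^j(\X,\Omega^i_\X\otimes L^{-1})=0$
for $i+j<\dim X$. In characteristic $p$ they assume that $\X$
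lifts to $W_2(k)$ and that $i+j<p$. If stabilizers of positive
dimension are allowed, as they must be in geometric invariant
theory, this statement is false even over $\mathbb C$.

The purpose of this note is to find the statement which replaces
it. We show in (\ref{main}) that for any good moduli space $\pi$,
with the same proviso in characteristic $p$, the vanishing holds
for
\[
i+j<\nu(\pi):=\min_{\mc Z}\,\bigl(2\codim\mc Z+\dim\pi(\mc Z)\bigr),
\]
where $\mc Z$ runs over the irreducible closed substacks of $\X$.
There is no stack for which the bound $\nu(\pi)$ can be raised.
The theorem also gives vanishing beyond this bound when $i$ or $j$
is small. For instance, $H^j(\X,L^{-1})=0$ in the whole range
$j<\dim X$.

The vanishing theorems for stacks known to us concern finite
stabilizers. Besides \cite{MO}, these are Hacking's Kodaira
vanishing in characteristic $0$ (\cite{Hac}, appendix), Satriano's
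work on tame stacks \cite{Sat}, and the logarithmic theorem of
Okawa and Sano (\cite{OS}, 3.10). For general Artin stacks, Kubrak
and Prikhodko \cite{KP} extended the decomposition of Deligne and
Illusie \cite{DI} and used it to prove Hodge degeneration. The
shape of our bound is modelled on the theorems for semiample
sheaves on complex varieties in \cite{Som}, \cite{EV} and
\cite{dCM}, since $\dim\X-\nu(\pi)$ is the defect of semismallness
of $\pi$. In characteristic $0$, such a bound is also suggested by
Kinjo's decomposition theorem for good moduli spaces \cite{Kin}.
We make no use of Hodge modules.

In section 2 we state the theorem, prove that it is sharp, and put
the argument of Deligne, Illusie and Raynaud in a relative form.
Section 3 contains a weight estimate for nullcones, obtained by
the method of Teleman's quantization theorem \cite{Tel}. In
section 4 we prove the theorem by following Kirwan's partial
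desingularization (\cite{Kir2}, \cite{ER}), using a root stack at
each step to remain among the stacks to which the theorem applies.
Section 5 deals with stacks in characteristic $p$ whose moduli
spaces are not good, and section 6 with Kawamata--Viehweg
vanishing.

\section{Kodaira vanishing for Artin stacks}

\subsection{}\label{conv}
All stacks are of finite type and have affine diagonal. A
\emph{lifting} of a smooth stack is a smooth lifting to $W_2(k)$.
For $\X$ smooth, $\Omega^i_\X$ denotes the $i$--th derived
exterior power of the cotangent complex. It is a perfect complex,
and it is the usual sheaf if $\X$ is Deligne--Mumford. If
$U_\bullet$ is the \v Cech nerve of a smooth cover of $\X$ and $L$
is invertible, then smooth descent (see \cite{KP}, \S 1.1) gives
\begin{equation}\label{cech}
\RG(\X,\Omega^i_\X\otimes L)\simeq
\Tot\RG(U_\bullet,\Omega^i_{U_\bullet}\otimes L).
\end{equation}
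We define the cohomology of logarithmic forms by the same formula.
Two facts about schemes carry over to stacks by (\ref{cech}).
First, if $\mc Z\subset\X$ is closed, then
\begin{equation}\label{depth}
H^j_{\mc Z}(\X,\Omega^i_\X\otimes L)=0\quad\text{for }j<\codim\mc Z.
\end{equation}
Second, let $\mc E\subset\X$ be a smooth divisor, let $m$ be
invertible in $k$, and let $\Y$ be the stack of $m$--th roots of
$\mc E$, with root divisor $\mc F$. Then by (\cite{MO}, 4.1 (iii)),
\begin{equation}\label{root}
\RG(\Y,\Omega^i_\Y(a\mc F)\otimes L)\simeq
\RG(\X,\Omega^i_\X(\log\mc E)\otimes L)\quad\text{for }0<a<m.
\end{equation}

For the rest of this section, fix a smooth connected stack $\X$, a
morphism $\pi:\X\to X$ to a projective scheme $X\subset\mathbb P^M$,
and an invertible sheaf $L$ with $L^b\simeq\pi^*\mc O_X(1)$ for
some $b>0$.

\begin{defn}
The \emph{type} of an irreducible closed substack $\mc Z\subset\X$
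is the pair $(c,s)=(\codim\mc Z,\dim\pi(\mc Z))$. A pair of
integers $(i,j)$ is \emph{critical} for $\pi$ if there is such a
substack whose type satisfies
\[
c\leq\min(i,j)\quad\text{and}\quad 2c+s\leq i+j.
\]
The least value of $2c+s$ over all types is denoted by $\nu(\pi)$.
\end{defn}

\begin{thm}\label{main}
Suppose that $\pi$ is a good moduli space in the sense of
\cite{Alp}.

\noindent{\rm (i).} If $\mathrm{char}(k)=0$, then
$H^j(\X,\Omega^i_\X\otimes L^{-1})=0$ for every $(i,j)$ which is
not critical.

\noindent{\rm (ii).} If $\mathrm{char}(k)=p>0$ and $\X$ has a
lifting, then $H^j(\X,\Omega^i_\X\otimes L^{-1})=0$ for every
$(i,j)$ which is not critical and satisfies $i+j<p$.

\noindent{\rm (iii).} In any characteristic, there is a pair
$(i,j)$ with $i+j=\nu(\pi)$ such that
$H^j(\X,\Omega^i_\X\otimes L^{-ba})\neq0$ for all $a\gg0$.
\end{thm}

\begin{rem}
A pair with $i+j<\nu(\pi)$ is not critical. Neither are $(0,n)$
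and $(n,0)$ for $n<\dim X$. Every pair with $i+j\geq\dim X$ is
critical, so the condition $i+j<p$ is automatic if $\dim X\leq p$.
If the stabilizers are finite, then $c+s=\dim X$ for all types.
Thus $\nu(\pi)=\dim X$, and we recover (\cite{MO}, 2.1) without
its flatness hypothesis.

For an example where $\nu(\pi)<\dim X$, let $\Gm$ act on the
coordinates $x,y_1,\dots,y_m,z$ of $\mathbb P^{m+1}$ with weights
$1,-1,\dots,-1,0$, where $m\geq3$, and let $\X$ be the semistable
quotient stack. Then $\dim X=m$. The divisor $x=0$ has type
$(1,0)$, and $\nu(\pi)=2$.
\end{rem}

Parts (i) and (ii) are proved in section 4. Here we prove (iii)
and prepare the passage from local to global vanishing.

\begin{lem}\label{dual}
Let $K\in D^+_{\mathrm{coh}}(X)$ and $j\in\mathbb Z$. If
$H^j_x(K)=0$ for all closed points $x$, then $H^j(X,K(-a))=0$ for
all $a\gg0$. Otherwise $H^j(X,K(-a))\neq0$ for all $a\gg0$.
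\end{lem}
\begin{proof}
After truncating we may assume that $K$ is bounded. Put
$E=\mc Ext^{M-j}_{\mathbb P^M}(K,\omega_{\mathbb P^M})$. By local
duality $H^j_x(K)$ is dual to the completion of $E_x$. By Serre
duality and Serre vanishing, $H^j(X,K(-a))$ is dual to
$H^0(\mathbb P^M,E(a))$ for $a\gg0$.
\end{proof}

\noindent\emph{Proof of {\rm(\ref{main} (iii))}.}
Choose $\mc Z$ of type $(c,s)$ with $2c+s=\nu(\pi)$, and a general
closed point $x\in\pi(\mc Z)$. By minimality, the components of
$\pi^{-1}\pi(\mc Z)$ which dominate $\pi(\mc Z)$ have codimension
at least $c$. Hence $\pi^{-1}(x)$ has codimension $c+s$.

The fundamental classes (\cite{CR}, 3.1.1) of the preimages of
$\mc Z$ in the $U_q$ are compatible with smooth pullback, and the
local cohomology vanishes in degrees below $c$. So they define a
class in $H^c_{\mc Z}(\X,\Omega^c_\X)$. Choose functions
$f_1,\dots,f_s$ on a neighborhood of $x$ which cut out $x$ in
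$\pi(\mc Z)$. Cup product with the Koszul class of the $f_u$ gives
\[
\xi\in H^{c+s}_{\pi^{-1}(x)}(\X,\Omega^c_\X)
=H^{c+s}_x(R\pi_*\Omega^c_\X).
\]
Let $\eta\in U_0$ be a generic point of the preimage of
$\mc Z\cap\pi^{-1}(x)$. As $x$ is general, the preimage of $\mc Z$
is smooth at $\eta$, say with equations $g_1,\dots,g_c$. The $g_u$
and $f_u$ form a system of parameters of $\mc O_{U_0,\eta}$. Up to
sign, $\xi$ restricts at $\eta$ to the generalized fraction with
numerator $dg_1\wedge\dots\wedge dg_c$ and these parameters as
denominators. This is nonzero because the numerator is part of a
basis of $\Omega^c$. Now apply (\ref{dual}) with $(i,j)=(c,c+s)$.
\qed

\begin{lem}\label{DI}
Suppose $\mathrm{char}(k)=p>0$. Let $g:\Y\to\mc U$ be a morphism
of smooth stacks which lifts to a morphism of liftings. Let $P$
and $Q$ be invertible sheaves on $\mc U$ and $\Y$, with a map
$g^*P^{-1}\to Q^{-1}$. For $a\geq1$ let $C^i_a$ be the homotopy
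fiber of
\[
\RG(\mc U,\Omega^i_{\mc U}\otimes P^{-a})\longrightarrow
\RG(\Y,\Omega^i_\Y\otimes Q^{-a}).
\]
If $n<p$ and $H^{n-i}(C^i_{pa})=0$ for all $i$, then
$H^{n-i}(C^i_a)=0$ for all $i$.
\end{lem}
\begin{proof}
We need the decomposition of \cite{DI} in a form which is
functorial, as in (\cite{KP}, \S 1.3), and also linear over the
structure sheaf. We recall how to obtain one.

For each smooth $W_2(k)$--algebra $\widetilde A$, with reduction
$A$, choose a lifting $\varphi_A$ of Frobenius. Let
$\zeta_A=\varphi_A^*/p:\Omega^1_A\to F_*\Omega^1_A$. Let $T(A)$ be
the complex $F_*A\to F_*A\oplus\Omega^1_A$ in degrees $0$ and $1$,
whose differential is the inclusion of the first summand. It maps
quasi--isomorphically to $\Omega^1_A[-1]$. It also maps to
$F_*\Omega^\bullet_A$, by the identity in degree $0$ and by
$(f,\omega)\mapsto df+\zeta_A(\omega)$ in degree $1$.

Given $u:\widetilde A\to\widetilde B$, write
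$u\varphi_A-\varphi_Bu=p\,h_ud$ with $h_u:\Omega^1_A\to F_*B$
linear. Then $u\zeta_A-\zeta_Bu=dh_u$ and $h_{vu}=vh_u+h_vu$. Hence
the rule $(f,\omega)\mapsto(uf+h_u\omega,u\omega)$ makes $T$ a
functor, and both maps are natural. Taking graded symmetric powers
over $A$, we obtain natural $A$--linear maps
\[
\bigoplus_{i<p}\Omega^i_A[-i]\xleftarrow{\ \sim\ }
\bigoplus_{i<p}\mathrm{Sym}^iT(A)\longrightarrow F_*\Omega^\bullet_A.
\]
The second induces the inverse Cartier isomorphism in degrees
less than $p$, so its cone lies in $D^{\geq p}$.

Apply this to the \v Cech nerves of compatible smooth affine covers
of the two liftings. Tensor with $P^{-a}$ and $Q^{-a}$, totalize,
and pass to homotopy fibers. We find that
$\bigoplus_iH^{n-i}(C^i_a)$ is $H^n$ of the fiber of the map
between the de Rham cohomologies of $P^{-pa}$ and $Q^{-pa}$, taken
with their canonical connections. The stupid filtration on this
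fiber has graded pieces $C^i_{pa}[-i]$, and the lemma follows.
\end{proof}

Now let $\mc C\subset\X$ be a smooth closed substack. Let $\X'$ be
an open substack, possibly empty, of the blow--up of $\X$ along
$\mc C$. Write $g:\X'\to\X$ for the projection and $\mc E\subset\X'$
for the exceptional divisor. Define $K^i_a\in D^{\geq0}(X)$ by the
triangle
\[
K^i_a\longrightarrow R\pi_*(\Omega^i_\X\otimes L^{-a})\longrightarrow
R(\pi g)_*\bigl(\Omega^i_{\X'}(\log\mc E)\otimes g^*L^{-a}\bigr)
\longrightarrow K^i_a[1].
\]
Note that $K^i_{a+b}=K^i_a(-1)$.

\begin{prop}\label{rel}
Let $n$ be an integer, and suppose that $H^j_x(K^i_a)=0$ for all
$a$, all closed points $x$, and all $i+j\leq n$. Assume one of the
following.

\noindent{\rm (a).} $\mathrm{char}(k)=p>n$, the pair $(\X,\mc C)$
lifts, and the $K^i_a$ have coherent cohomology.

\noindent{\rm (b).} $\mathrm{char}(k)=0$, the map $\pi$ is a good
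moduli space, and $\X'$ has a good moduli space $X'$ which is
projective over $X$.

\noindent Then $H^j(X,K^i_1)=0$ for $i+j\leq n$.
\end{prop}
\begin{proof}
Assume (a). By (\ref{dual}) there is an $e$ with
$H^j(X,K^i_{p^e})=0$ for $i+j\leq n$. Choose $m>p^e$ prime to $p$,
and let $\Y$ be the stack of $m$--th roots of $\mc E$. The map
$\Y\to\X$ lifts, since $\mc C$ does. Apply (\ref{DI}) with $P=L$
and $Q=g^*L(-\mc F)$. By (\ref{root}) we have $C^i_a=\RG(X,K^i_a)$
for $1\leq a\leq p^e$, so $e$ applications of the lemma give the
result.

\smallskip
\noindent\emph{Reduction to positive characteristic.}
We use the following theorem of van der Kallen (\cite{vdK},
\S 10). Let $\GL_l$ act on a finitely generated algebra $S$ over a
noetherian ring, and let $E$ be a finite equivariant $S$--module.
Then $S^{\GL_l}$ is finitely generated, and each $H^j(\GL_l,E)$ is
a finite module over it.

Assume (b). By (\cite{AHR}, 4.12), the stacks $\X$ and $\X'$ are
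\'etale locally over $X$ and $X'$ of the form $[\Spec S/\GL_l]$.
Spread out all the data, including finitely many such charts, over
a subring $B\subset k$ which is smooth over $\mathbb Z$. After
localizing $B$, each ring $S_B^{\GL_l}$ is finite over the
corresponding chart of $X_B$ or $X'_B$. By the theorem just quoted
and the residue sequence, the complexes $K^i_{a,B}$ then have
coherent cohomology. Their formation commutes with derived base
change to $k$ and to the closed points $t$ of $\Spec B$, by
(\ref{cech}) and the regularity of $B$.

Only $i\leq n$ and $1\leq a\leq b$ need be considered. Put
$r=n+\dim B+2$. The truncation $\tau_{\leq r}K^i_{a,B}$ is a
perfect complex on $\mathbb P^M_B$, and its derived fiber at $t$
agrees with $K^i_{a,t}$ in degrees at most $n+1$. By local duality,
the hypothesis on local cohomology says that the dual of this
perfect complex lies in $D^{<M-n+i}$ over $k$. After localizing
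$B$, this holds over $B$, and hence on all closed fibers. We may
also assume that the $H^j(X_B,K^i_{1,B})$ are free for $j\leq r$,
so that they commute with base change for $j\leq n$.

Take $t$ of characteristic $p>n$. As $B$ is smooth over
$\mathbb Z$, the geometric fiber at $t$ satisfies (a). The
vanishing on this fiber implies the vanishing over $k$.
\end{proof}

\section{Nullcones}

Let $V$ be a representation of a connected reductive group $R$.
Its nullcone $V^\nil$ is the set of vectors whose orbit closure
contains $0$. Scalar multiplication on $V$ grades the cohomology
of $[V/R]$. We call this the \emph{scaling weight}, normalized so
that linear functions have weight $1$.

\subsection{}\label{KH}
We recall the stratification of Kempf and Hesselink (\cite{Kem},
\cite{Hes}, \cite{Kir1} \S 12). The nullcone is a finite disjoint
union of locally closed sets $S$, stable under $R$ and under
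scaling. They can be ordered so that each $S$ is closed in the
open complement $U_S\subset V$ of the earlier ones. Attached to $S$
are a cocharacter $\lambda$ of $R$ and an integer $m>0$. We denote
weight spaces of $\lambda$ by subscripts. Let $P\subset R$ be the
parabolic subgroup with Lie algebra
$\mathfrak p=\mathfrak r_{\geq0}$, and let $Y=V_{\geq m}$. Then
$Y^\circ=Y\cap U_S$ is the preimage of an open set
$Z^\circ\subset V_m$ under the projection $Y\to V_m$, and the map
\begin{equation}\label{stratum}
R\times^PY^\circ\longrightarrow U_S
\end{equation}
is proper and injective with image $S$. For $S=\{0\}$ we take
$\lambda$ trivial and $m=1$.

If $R$ is a torus, then (\ref{stratum}) is a closed immersion. The
same is true if every vector of $V$ has smooth stabilizer. Indeed,
suppose that $v\in Y^\circ$ and $\xi\in\mathfrak r\setminus\mathfrak p$
satisfy $\xi v\in Y$. Then the component of $\xi$ of lowest weight
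kills the component $v_m\in Z^\circ$ of $v$. But the stabilizer of
$v_m$ lies in $P$ by injectivity, and it is smooth, so its Lie
algebra lies in $\mathfrak p$. This contradiction shows that
(\ref{stratum}) is unramified.

\begin{lem}\label{weight}
Suppose that $R$ is a torus, or that every vector of $V$ has smooth
stabilizer. If $i<\codim V^\nil$, then
$\RG_{V^\nil}([V/R],\Omega^i)$ has only negative scaling weights.
\end{lem}
\begin{proof}
It suffices to treat the cohomology of $[U_S/R]$ with supports in
one stratum $\mc S=[Y^\circ/P]$. Let $\mc N$ be the normal bundle
of $\mc S$. Its rank $e$ is at least $\codim V^\nil$, so $e>i$.
Filter the local cohomology by the order of the pole, and filter
$\Omega^i|_{\mc S}$ by means of the conormal triangle. The graded
pieces are the complexes
\[
\RG\bigl(\mc S,\ \Omega^{i-u}_{\mc S}\otimes\textstyle\bigwedge^{e-u}\mc N
\otimes(\mathrm{Sym}^q\mc N^*)^*\bigr)[-e],
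\qquad 0\leq u\leq i,\quad q\geq0.
\]

Consider the cocharacter $\mu(t)=(\lambda(t),t^{-m})$ of
$P\times\Gm$, where $\Gm$ acts by scaling. It acts on $V_a$ with
weight $a-m$, and so fixes $Z^\circ$. The bundle $\mc N$ is a
quotient of $(V/Y)\otimes\mc O$, so it has negative $\mu$--weights
along $Z^\circ$. The cotangent complex
$Y^*\otimes\mc O\to\mathfrak p^*\otimes\mc O$ of $\mc S$ has
nonpositive $\mu$--weights there. Since $e-u>0$, the coefficients
above form a bounded complex of equivariant vector bundles with
negative $\mu$--weights along $Z^\circ$.

Functions on $Y$, and on the unipotent radical of $P$, have
nonpositive $\mu$--weights. So the weights remain negative after
taking cohomology on $Y^\circ$ and then cohomology of the unipotent
radical. As $\lambda$ is central in the Levi factor, only the part
fixed by $\lambda$ contributes to the cohomology of $P$. On that
part, a class of scaling weight $w$ has $\mu$--weight $mw$. Hence
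$w<0$.
\end{proof}

\section{Reduction of stabilizers}

In this section $\pi:\X\to X$ is a good moduli space. Let $r$ be
the largest dimension of a stabilizer, and let $\mc C$ be a
connected component of the closed locus where it is attained, with
the reduced structure. The stack $\X'$ below is the saturated
blow--up of Edidin and Rydh, and part (i) is contained in
\cite{ER}.

\begin{prop}\label{blow}
The stack $\mc C$ is smooth. There are an open substack $\X'$ of
the blow--up of $\X$ along $\mc C$, and an irreducible closed
substack of $\X$ of some type $(c,s)$, such that the following
hold.

\noindent{\rm (i).} $\X'$ has a good moduli space $\pi':\X'\to X'$,
projective over $X$, and a positive power of $\mc O(-\mc E)$
descends to a relatively ample sheaf. We have
$\X'-\mc E=\pi^{-1}(X-\pi(\mc C))$, and the stabilizers at points
of $\mc E$ have dimension less than $r$.

\noindent{\rm (ii).} Every pair which is critical for $\pi'$ is
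critical for $\pi$.

\noindent{\rm (iii).} In characteristic $p$, every lifting of $\X$
contains a lifting of $\mc C$.

\noindent{\rm (iv).} $K^i_a=0$ for $i<c$. For all $i$, we have
$K^i_a\in D^{\geq c}(X)$, and $H^j_x(K^i_a)=0$ for $j<c+s$ and all
closed points $x$.
\end{prop}
\begin{proof}
Let $z$ be a closed point of $\mc C$, with stabilizer $H$ and
normal representation $N$. The group $H$ is linearly reductive. By
the slice theorem (\cite{AHR}, 1.1, 1.2 and 4.12), the maps $\pi$
and $[N/H]\to N\gq H$ become isomorphic over a common \'etale
neighborhood of $\pi(z)$ and $0$. We call the second map the local
model. After shrinking the neighborhood, $L$ is given by a
character of $H$ of finite order.

Let $R=(H^0)_{\mathrm{red}}$. It is a normal subgroup of $H$, and
it is a torus in characteristic $p$. The character defining $L$
factors through the finite group scheme $\Gamma=H/R$. Write
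$N=N_0\oplus V$, where $N_0=N^R$ and $V^R=0$. A vector has a
stabilizer of dimension $r$ exactly when it lies in $N_0$. So in
the local model
\[
\mc C=[N_0/H],\qquad \pi^{-1}\pi(\mc C)=[(N_0\times V^\nil)/H],
\]
the second equality being one of sets. In particular $\mc C$ is
smooth. Put $c=\codim V^\nil$ and $s=\dim N_0$. These numbers are
locally constant along $\pi(\mc C)$, hence independent of $z$, and
$(c,s)$ is the type of a component of $\pi^{-1}\pi(\mc C)$.

Let $I$ be the ideal of $\mc C$. Let $\X'$ be the open locus in
the blow--up where $\mc O(-n\mc E)$ is generated by $\pi_*I^n$ for
some $n>0$. By (\cite{ER}, \S 3) it has the good moduli space
$X'=\mathrm{Proj}\bigoplus_n\pi_*I^n$, and a power of
$\mc O(-\mc E)$ descends to a relatively ample sheaf. In the local
model $\X'=[(N_0\times V')/H]$, where $V'$ is the total space of
$\mc O(-1)$ over $(V-V^\nil)/\Gm$. This gives the description of
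$\X'-\mc E$. If $R$ preserved a line in $V$ not contained in
$V^\nil$, it would act trivially on that line, contrary to
$V^R=0$. This proves (i).

For (ii), let $\mc Z\subset\X'$ have type $(c',s')$. If
$\mc Z\not\subset\mc E$, then the closure of $\mc Z-\mc E$ in $\X$
has the same type. Suppose that $\mc Z\subset\mc E$. Types are
unchanged by \'etale base change on $X$ and passage to irreducible
components, so we may work in the local model. There $\X'$ is a
line bundle over $\mc E$, a power of which descends to the moduli
space of $\mc E$. The induced map of moduli spaces therefore has
fibers of dimension $1$. The preimage of $\mc Z$ in this line
bundle is not contained in $\mc E$, and it has type $(c'-1,s'')$
with $s''\leq s'+1$. Any pair made critical by $(c',s')$ is made
critical by $(c'-1,s'')$, so we are reduced to the first case.

For (iii), note that on the smooth site the flat liftings of
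$\mc C$ inside a given lifting of $\X$ form a torsor under the
normal bundle of $\mc C$. The functor $\pi_*$ is exact, and it
kills the normal bundle because $(k[N_0]\otimes V)^H=0$. So the
normal bundle has no cohomology, and the torsor is trivial.

It remains to prove (iv). The complex $K^i_a$ is supported on
$\pi(\mc C)$, so we may again work in the local model. Grade
everything by the scaling of $V$. We claim that
\begin{equation}\label{local}
K^i_a=\RG_{N_0\times V^\nil}\bigl([N/H],\Omega^i\otimes L^{-a}\bigr)_{\geq0}.
\end{equation}
Embed $H$ in $G=\GL_l$, and take the \v Cech nerve $U_\bullet$ of
the cover $G\times^HN$. Each $U_q$ is a vector bundle with fiber
$V$ over a smooth affine scheme, from which $L$ is pulled back.
Let $U'_q=U_q\times_\X\X'$, and let $U^\circ_q\subset U_q$ be the
complement of the preimage of $N_0\times V^\nil$. Then $U'_q$ is a
line bundle over $U^\circ_q/\Gm$, and $U^\circ_q$ is the complement
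of its zero section $\mc E$. The sheaf $\Omega^i_{U'_q}(\log\mc E)$
is locally freely generated by forms of weight $0$. Therefore
\[
\RG(U'_q,\Omega^i(\log\mc E)\otimes L^{-a})
=\RG(U^\circ_q,\Omega^i\otimes L^{-a})_{\geq0}.
\]
Since $\Gamma(U_q,\Omega^i\otimes L^{-a})$ has only nonnegative
weights, (\ref{local}) follows.

By (\ref{depth}) and (\ref{local}) we have $K^i_a\in D^{\geq c}$.
As $K^i_a$ is supported on $N_0\gq\Gamma$, its local cohomology at
the origin can be computed using invariant functions on $N_0$,
which have weight $0$. It is therefore the part of nonnegative
weight of $\RG_{0\times V^\nil}([N/H],\Omega^i\otimes L^{-a})$,
and this lies in $D^{\geq c+s}$ by (\ref{depth}).

Finally, let $i<c$. Filter $\Omega^i$ by means of the smooth map
$[N/H]\to[N_0/\Gamma]$, whose fibers are $[V/R]$. Both $L$ and the
cotangent complex of the base have weight $0$. By flat base change
along $N_0\to[N_0/\Gamma]$, the vanishing of (\ref{local}) follows
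from that of $\RG_{V^\nil}([V/R],\Omega^{i'})_{\geq0}$ for
$i'\leq i$. This is (\ref{weight}), which applies because in
characteristic $0$ all stabilizers are smooth and in characteristic
$p$ the group $R$ is a torus.
\end{proof}

\noindent\emph{Proof of {\rm(\ref{main} (i))} and {\rm(ii)}.}
We use induction on $r$ and, for fixed $r$, on the number of
components of the locus where the stabilizers have dimension $r$.
Let $(i,j)$ be a pair which is not critical, with $i+j<p$ in case
(ii). Consider the exact sequence
\[
H^j(X,K^i_1)\longrightarrow H^j(\X,\Omega^i_\X\otimes L^{-1})
\longrightarrow H^j(\X',\Omega^i_{\X'}(\log\mc E)\otimes g^*L^{-1}).
\]

If $i<c$ or $j<c$, the first term vanishes by (\ref{blow} (iv)).
Otherwise $n:=i+j<2c+s$, since $(i,j)$ is not critical. In this
case, whenever $i'+j'\leq n$ we have $i'<c$ or $j'<c+s$, and so
$H^{j'}_x(K^{i'}_a)=0$ by (\ref{blow} (iv)). The $K^{i'}_a$ have
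coherent cohomology, because pushforward to a good moduli space is
exact and preserves coherence \cite{Alp}. By (\ref{blow} (i) and
(iii)) the remaining hypotheses of (\ref{rel}) hold, and the first
term vanishes again.

The last term is zero if $\X'$ is empty, as it is when $r=0$.
Otherwise let $\Y$ be the stack of $m$--th roots of $\mc E$, for
$m\geq2$ invertible in $k$, and put $Q=g^*L(-\mc F)$. By
(\ref{root}) the last term is $H^j(\Y,\Omega^i_\Y\otimes Q^{-1})$.
The stack $\Y$ is smooth and connected, has good moduli space
$X'$, and lifts in case (ii). Since $Q^m$ is the pullback of
$g^*L^m(-\mc E)$, a power of $Q$ descends to an ample sheaf on $X'$
when $m$ is large. The map $\Y\to\X'$ is a homeomorphism which
preserves codimensions and the dimensions of stabilizers. So
$(i,j)$ is not critical for $\Y\to X'$, by (\ref{blow} (ii)), and
by (\ref{blow} (i)) the induction hypothesis applies to $\Y$. Thus
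the last term vanishes too. \qed

\section{Stabilizers which are not linearly reductive}

In characteristic $p$, the existence of a good moduli space is the
analogue for Artin stacks of tameness. In two cases we can do
without it. Say that a group $H$ with a representation $N$ is of
\emph{symmetric quiver type} if
\[
H=\prod_{u\in J}\GL_{n_u},\qquad
N=\bigoplus_{u,v\in J}\mathrm{Hom}(k^{n_u},k^{n_v})^{\oplus m_{uv}},
\]
where $J$ is finite and nonempty, $n_u\geq1$, and $m_{uv}=m_{vu}$.

\begin{thm}\label{wild}
Let $\mathrm{char}(k)=p>0$, let $\pi:\X\to X$ and $L$ be as in
{\rm(\ref{conv})}, and suppose that $\X$ has a lifting.

\noindent{\rm (i).} If the $R^j\pi_*$ preserve coherence and all
closed fibers of $\pi$ have codimension at least $e$, then
$H^j(\X,\Omega^i_\X\otimes L^{-1})=0$ for $i+j<\min(e,p)$. In
particular, this holds with $e=\dim X$ for any smooth proper
stack, tame or not, with projective coarse moduli space $X$.

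\noindent{\rm (ii).} Suppose that $\pi$ is locally on $X$ of the
form $[\Spec S/\GL_l]\to\Spec S^{\GL_l}$, and that at every closed
point of $\X$ the stabilizer and its normal representation are of
symmetric quiver type. Then $H^j(\X,\Omega^i_\X\otimes L^{-1})=0$
for $i+j<\min(\dim\X+1,p)$.
\end{thm}

Part (i) is (\ref{rel}) with $\mc C$ and $\X'$ empty, combined with
(\ref{depth}). For proper stacks the coherence is in \cite{Ols}.
In part (ii) the coherence follows from van der Kallen's theorem,
and the local hypothesis of (\ref{rel}) is supplied by the next
two lemmas. Note that $L$ restricts trivially to the residual
gerbes of closed points, since their stabilizers are smooth and
connected.

\begin{lem}\label{cone}
Let $G=\GL_l$, and let $\mc U=[\Spec S/G]$ be smooth. Let $z$ be a
closed point with smooth connected stabilizer $H$ and normal
representation $N$, and let $\mc Z$ be the fiber through $z$ of
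$\mc U\to\Spec S^G$. Let $P$ be an invertible sheaf on $\mc U$
which is trivial on $BH$. If $H^j_{N^\nil}([N/H],\Omega^i)=0$, then
$H^j_{\mc Z}(\mc U,\Omega^i\otimes P)=0$.
\end{lem}
\begin{proof}
Let $I\subset S$ be the ideal of the closed orbit. Let
$\mc R=\bigoplus_{w\in\mathbb Z}I^wt^{-w}$, where $I^w=S$ for
$w\leq0$, graded by $w$. Then $[\Spec\mc R/G]$ is smooth over
$k[t]$, with fiber $[N/H]$ at $t=0$, and it is $\mc U\times\Gm$
over $t\neq0$. Let $\mathfrak a$ be the ideal generated by the
invariants of positive degree. Over $t\neq0$ it cuts out
$\mc Z\times\Gm$. At $t=0$ it cuts out the nullcone, since by
geometric reductivity every invariant of $\mc R/t$ has a power
which lifts to an invariant of $\mc R$.

The relative version of $\Omega^i\otimes P$ is a bounded complex
$E$ of finite projective graded equivariant $\mc R$--modules. Put
$C=\RG_{\mathfrak a}\RG(G,E)$. By hypothesis
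$H^j(C\otimes^L_{k[t]}k)=0$, so $t:H^j(C)_{w+1}\to H^j(C)_w$ is
surjective for all $w$. On the other hand, in nonnegative degrees
$H^j(C)$ is unchanged if we replace $E$ by $E_{\geq0}$. The modules
$H^q(G,E_{\geq0})$ are finite over $\mc R_{\geq0}^G$, so their
local cohomology along the irrelevant ideal vanishes in large
degrees. Hence $H^j(C)_w=0$ for $w\gg0$, and therefore $H^j(C)=0$.
Inverting $t$ gives the lemma.
\end{proof}

\begin{lem}\label{quiver}
Let $(H,N)$ be of symmetric quiver type and $d=\dim N-\dim H$. Then
$H^j_{N^\nil}([N/H],\Omega^i)=0$ for $i+j<\min(d+1,p)$.
\end{lem}
\begin{proof}
We use induction on $\dim H$. The diagonal matrices in a summand
$\mathrm{End}(k^{n_u})$ meet $N^\nil$ only in $0$. So if
$m_{uu}>0$ and $n_u\geq p$ for some $u$, then
$\codim N^\nil\geq p$, and we conclude by (\ref{depth}). Otherwise
the traces give a splitting $N=N_0\oplus V$, where $N_0=N^H$ has
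some dimension $s$, and $V^H=0$. The representation $V$ lifts to
$W_2(k)$. Put $e=\min(d+1,p)-s$. By the K\"unneth formula, we must
show that
\[
M^{i,j}:=H^j_{V^\nil}([V/H],\Omega^i)
\]
vanishes for $i+j<e$.

A nonzero vector $v\in V$ with closed orbit is a semisimple
representation of a symmetric quiver. The pair
$(\mathrm{Aut}(v),\mathrm{Ext}^1(v,v))$ formed by its stabilizer
and its normal representation in $N$ is again of symmetric quiver
type, because the Euler form is symmetric. It has the same $d$ and
a smaller group. By induction, (\ref{cone}) and the K\"unneth
formula, the local cohomology of $\Omega^i_{[V/H]}$ along the fiber
through $v$ vanishes in degrees $j<e-i$. Local duality on $V\gq H$
now shows that $M^{i,j}$ is dual to a coherent sheaf supported at
the origin. So it is finite dimensional for $i+j<e$.

Suppose that some $M^{i,j}$ with $i+j=n<e$ is nonzero, and take $n$
minimal. Consider $\mc U=[V/(H\times\Gm)]$, with $\Gm$ acting by
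scaling. The complex $\Omega^i_{\mc U}$ has a finite filtration
with graded pieces $\Omega^{i-q}_{[V/H]}[-q]$ for $q\geq0$. By
minimality of $n$, the pieces with $q>0$ contribute nothing in
total degrees $n$ and $n+1$. So for $i+j=n$, the part $M^{i,j}_w$
of scaling weight $w$ is the cohomology with supports in $V^\nil$
of $\Omega^i_{\mc U}$ twisted by the corresponding character of
$\Gm$. Apply (\ref{DI}) to the inclusion of the complement of
$V^\nil$ in $\mc U$. It shows that if the weight $w$ occurs in
total degree $n$, then so does $pw$. By finite dimensionality only
$w=0$ occurs.

Let $c=\codim V^\nil$. The stabilizers of vectors of $V$ are unit
groups of algebras, and so they are smooth. By (\ref{weight}) and
(\ref{depth}), $M^{i,j}_0\neq0$ forces $i\geq c$ and $j\geq c$.
Hence $n\geq2c$. But the weights of $V$ are symmetric, so a stratum
as in (\ref{KH}) has codimension
\[
\dim V_{<m}-\dim\mathfrak h_{<0}\ \geq\
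\tfrac12\dim V-\tfrac12(\dim H-1).
\]
(This count is a form of the virtual smallness of Meinhardt and
Reineke \cite{MR}.) Thus $n\geq d-s+1\geq e$, a contradiction.
\end{proof}

\begin{cor}
Let $C$ be a smooth projective connected curve of genus $g\geq2$ in
characteristic $p$. Let $\X$ be the stack of semistable bundles on
$C$ of rank $r$ and any fixed degree, and let $L$ be the pullback
of an ample sheaf on its moduli space. Then
\[
H^j(\X,\Omega^i_\X\otimes L^{-1})=0\quad\text{for }
i+j<\min(r^2(g-1)+1,\,p).
\]
\end{cor}
\begin{proof}
The stack $\X$ is a GIT quotient stack of dimension $r^2(g-1)$, and
it lifts because $C$ does. A closed point is a sum of pairwise
nonisomorphic stable bundles of the same slope, of ranks $r_u$ and
with multiplicities $n_u$. By Riemann--Roch it is of symmetric
quiver type, with $m_{uv}=\delta_{uv}+r_ur_v(g-1)$. So
(\ref{wild} (ii)) applies.
\end{proof}

\section{The Kawamata--Viehweg vanishing theorem}

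Let $\X$ be a smooth connected stack with a projective good moduli
space $\pi:\X\to X$, and let $D=\sum_uD_u$ be a divisor with simple
normal crossings on $\X$. Let $L$ be an invertible sheaf, and let
$0<\epsilon_u<1$ be rational numbers with denominators invertible
in $k$. Suppose that a positive multiple of
$L-\sum_u\epsilon_uD_u$ is the pullback of an ample sheaf on $X$.
For $\X$ a variety, the following is the logarithmic vanishing
theorem of (\cite{MO}, 5.1), whose characteristic $p$ case goes
back to Hara \cite{Har}.

\begin{thm}
Let $(i,j)$ be a pair which is not critical for $\pi$. If
$\mathrm{char}(k)=p>0$, assume that $(\X,D)$ lifts to $W_2(k)$ and
that $i+j<p$. Then
\[
H^j(\X,\Omega^i_\X(\log D)\otimes L^{-1})=0.
\]
\end{thm}
\begin{proof}
Write $\epsilon_u=a_u/m_u$ in lowest terms. Let $\Y$ be obtained
from $\X$ by taking the $m_u$--th root $\mc F_u$ of each $D_u$, and
put $Q=L(-\sum_ua_u\mc F_u)$. By (\cite{MO}, 4.1 (iii)) and
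(\ref{cech}), the group in question is
$H^j(\Y,\Omega^i_\Y\otimes Q^{-1})$. The stack $\Y$ is smooth, and
it lifts if $(\X,D)$ does. It has good moduli space $X$ and the
same critical pairs as $\X$, and a power of $Q$ is the pullback of
an ample sheaf. So (\ref{main}) applies.
\end{proof}

\begin{rem}
One would like (\ref{main} (ii)) to hold for every smooth liftable
stack which is locally a quotient of an affine scheme by $\GL_l$
over a projective moduli space, with no condition on the
stabilizers. We have neither a proof nor a counterexample. In this
generality (\ref{wild} (i)) gives vanishing only below the least
codimension of a fiber, which can be about half of $\nu(\pi)$. The
difficulty is that without linear reductivity we cannot show that
the center $\mc C$, or the normal cone of a closed orbit, inherits
a lifting from $\X$.
\end{rem}

\end{document}
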